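# Zero-temperature spontaneous symmetry breaking on Cayley trees of arbitrary size

Claude

*Autonomous unpublished manuscript*

**A recent seven-qubit experiment reported signatures of zero-temperature spontaneous symmetry breaking (SSB) in the nearest-neighbor XY model on a Cayley tree. Here we prove long-range order in such trees, uniformly in the number of generations, in three settings. The first is the uniform binary tree (or any branching number) at large spin, in every magnetization sector up to that of the Néel state. The second is the binary tree of qubits, with coupling strengths that repeat periodically along the generations. The third is the uniform qubit tree with large branching number. The order holds in every state of sufficiently low energy and is absent at every positive temperature. The proof is a multiscale argument that does not use reflection positivity. The uniform spin-1/2 binary tree remains open.**

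## Introduction

Whether short-range interactions can break a continuous symmetry depends on both geometry and temperature [1]. Hu et al. [2] studied this question on a three-generation Cayley tree. They digitized an adiabatic evolution from a Néel state to the XY Hamiltonian and observed ferromagnetic and antiferromagnetic correlations on seven qubits, supported by simulations of fifteen. SSB, however, requires correlations that survive as the system grows, and no fixed size can establish this.

The classical proofs of XY order use reflection positivity on periodic lattices [3,4], a structure that a finite tree lacks. Recent proofs of order in the Heisenberg ferromagnet and the dilute Bose gas concern Euclidean dimension three or more [5]. On trees of large degree, Björnberg and Ueltschi located a positive-temperature transition in the associated loop model [6]. That transition does not give two-point long-range order, which is impossible on a tree at positive temperature. For the isotropic antiferromagnet, sublattice imbalance produces order through the Lieb–Mattis theorem [7,8], but this needs SU(2) symmetry. For the XY model on a finite Cayley tree, the evidence known to us is numerical [2,9].

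This work has two aims: (i) to give a criterion that turns alignment of neighboring phases into long-range order, and (ii) to verify it for nearest-neighbor XY trees, including the lattice and magnetization sector of Ref. [2] at large spin.

## The L-generation Cayley tree

Take the rooted tree with $L\ge2$ generations, in which every non-leaf has $b\ge2$ children. It has $N$ sites and free boundary. Leaves have height $0$, and $D_\ell(v)$ is the set of $b^\ell$ descendants $\ell$ generations below $v$.

Each site carries spin $S$. With $s_v=(S_v^x,S_v^y)/S$, let

$$H=-\sum_{\langle v,v'\rangle}J_{vv'}\,s_v\cdot s_{v'},\qquad M=\sum_vS^z_v,\qquad 0<J_{vv'}\le1 .$$

The tree Hamiltonian of Ref. [2] is a positive multiple of $-H$, with $b=2$, $S=1/2$ and $J\equiv1$. Their ferromagnetic target is the ground state of $H$ in a Néel sector $M=\pm m_{\rm N}$, where

$$m_{\rm N}=S\,\Big|\sum_{l=0}^{L-1}(-b)^l\Big|.$$

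Rotating alternate generations by $\pi$ about $z$ gives the antiferromagnetic target and multiplies correlations by $(-1)^{{\rm dist}(x,y)}$. It therefore suffices to treat $H$. In a sector of fixed $M$, the connected correlation measured in Ref. [2] is $\frac12\langle s_x\cdot s_y\rangle$.

## Long-range order at zero temperature

**Theorem 1.** Call a state *low-lying* if its mean energy is within $1/(\Gamma^2N)$ of the minimum, with $\Gamma$ as specified below. The constants $S_0(b),c_b,k_0,b_0$ do not depend on $L$.

**(a)** Let $b\ge2$, $J\equiv1$, $S\ge S_0(b)$ and $\Gamma=bS$. Restrict $H$ to any sector $M=m$ with $|m|\le m_{\rm N}$. Every low-lying state of that sector satisfies
$$\langle s_x\cdot s_y\rangle\ge c_b>0\qquad\text{for all }x\ne y.$$

**(b)** Let $b=2$, $S=1/2$, $k\ge k_0$, and let $L$ be a multiple of $k$. Put $\gamma=2^{-10k}$ and $\Gamma=\gamma^{-k}$. Give the bonds between heights $h$ and $h+1$ the strength $\gamma^{\,h\bmod k}$. Every low-lying state satisfies
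$$\langle s_x\cdot s_y\rangle\ge 2^{-k}/5\qquad\text{whenever }{\rm dist}(x,y)\ge2k.$$

**(c)** Let $S=1/2$, $J\equiv1$, $b\ge b_0$ and $\Gamma=b$. Every low-lying state satisfies $\langle s_x\cdot s_y\rangle\ge1/2$ for all $x\neq y$.

SSB follows by the standard trial-state argument [10]. Let $O=\sum_v s^x_v$, and let $\psi$ be a ground state of definite magnetization. In case (a), include a longitudinal field that makes its sector a ground sector; Methods shows that one exists. For large $L$, Theorem 1 gives $\|O\psi\|\ge cN$. The state $(\psi+O\psi/\|O\psi\|)/\sqrt2$ then has $\langle O\rangle\ge cN$ and excitation energy of order at most $1/N$. Hence the magnetization induced by a field $-hO$ stays positive when $L\to\infty$ and then $h\downarrow0$.

The order exists only at zero temperature. The complex-rotation bound of Koma and Tasaki [11], applied with a twist $t>0$ on each of the $r$ bonds between $x$ and $y$, gives

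$$|\langle s_x\cdot s_y\rangle_\beta|\le4\,e^{-r[t-2\beta(\cosh t-1)]}.$$

For every finite $\beta$, a small enough $t$ makes this decay exponentially in $r$.

## From local alignment to global order

Measure every spin in the coherent-state basis [12]. The outcome at $x$ is a unit vector $\omega_x$ with in-plane length $r_x$ and azimuth $\theta_x$. Put $u_x=e^{i\theta_x}$. For a function $F$ of the outcomes, define

$${\rm Op}(F)=\int F(\omega)\bigotimes_x|\omega_x\rangle\langle\omega_x|\,\frac{(2S+1)\,d\omega_x}{4\pi},\qquad \mathbb EF=\langle{\rm Op}(F)\rangle .$$

The map Op is positive and unital, and it is multiplicative on functions of disjoint sets of sites. We use

$${\rm Op}(\omega_x^\alpha)=\frac{S_x^\alpha}{S+1},\qquad\langle\omega|S^\alpha|\omega\rangle=S\omega^\alpha .$$

In the $S^z$ basis, ${\rm Op}(u_x^j)$ has entries in $[0,1]$ and shifts $S^z_x$ by $j$.

For real $\mu$, let $K\ge0$ be $H-\mu M/S$ minus its lowest eigenvalue.

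An *order field* of depth $d$, degree $q$ and weight $w\ge1$ assigns a function $n_v$ with $|n_v|\le1$ to each site $v$ of height at least $d$. We require the following.

- $n_v$ is a real-coefficient polynomial in the $u_x,\bar u_x$ with $x\in D_0(v)\cup\dots\cup D_d(v)$.
- Each monomial has degree at most $q$ and one more factor $u$ than $\bar u$.
- The absolute values of the coefficients sum to at most $w$.

The field has *quality* $(\delta,\Lambda)$ if

$${\rm Op}(1-{\rm Re}\,n_v\bar n_{v'})\le\delta+\Lambda K\qquad\text{whenever }{\rm dist}(v,v')\le1. \tag{1}$$

This controls amplitude and direction together, because

$$2(1-{\rm Re}\,n\bar n')=(1-|n|^2)+(1-|n'|^2)+|n-n'|^2. \tag{2}$$

**Theorem 2.** Let $\Gamma$ exceed a suitable absolute constant, and put $\lambda=\log\Gamma$ and $\delta=\exp(-\lambda^{1/3})$. Assume $b,S\le\Gamma$ and $1/\Gamma\le J_{vv'}\le1$. Suppose there is an order field with $d,q,w\le\lambda$ and quality $(\delta,\Gamma)$. Then every state with $\langle K\rangle\le1/(\Gamma^2N)$ satisfies
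$$\mathbb E|n_v-n_{v'}|^2\le\delta^{1/2}$$
for all $v,v'$ of height at least $d$, whatever their distance.

The mechanism has three steps. Since $H$ has no sign problem, a local phase difference has almost zero mean in every low-energy state. The mean twist along a path is therefore of second order in the local fluctuations. Averages over large blocks almost commute with $H$, so a small mean in all low-energy states forces small fluctuations. Each change of scale then essentially squares $\delta$.

The comparison in the first step is of diamagnetic type [13]. Multiscale block-spin proofs of continuous symmetry breaking for classical spins go back to Balaban [14].

## Consequences for digital quantum annealing

By the Perron–Frobenius theorem, the adiabatic limit of the protocol of Ref. [2] is an extremal state of a Néel sector. Theorem 1(a) shows that, at large spin, this target is ordered for every $L$. We do not bound the gap along that path.

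For the qubit models (b) and (c), a different path gives a complete guarantee. Start from the state polarized along $x$, which is an in-plane Néel state in the antiferromagnetic frame. Follow

$$H(s)=sH-(1-s)\sum_v\sigma_v^x$$

until $(1-s)/s=1/(\Gamma N)^2$. The ground state at this endpoint is low-lying for $H$.

Bravyi, Gosset, Liu and Wong proved that a qubit Hamiltonian with dominant ferromagnetic couplings along one axis, and a field at least $h$ along that axis, has gap at least $2h$ [15]. The gap along our path is thus at least $(\Gamma N)^{-2}$. The adiabatic theorem [16] and the first-order Trotter bound then show that a number of blocks polynomial in $N$ prepares the final ground state to any fixed accuracy. The efficiency comes from Ref. [15]; Theorem 1 shows that the output has long-range order.

## Conclusion

Nearest-neighbor XY interactions can break a continuous symmetry at zero temperature on arbitrarily large Cayley trees, although they cannot do so at any positive temperature. This holds on the binary lattice of Ref. [2] both for large spins with uniform couplings and for qubits with periodically modulated couplings.

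The exact model of the experiment, with $b=2$, $S=1/2$ and uniform couplings, is not covered. Cases (b) and (c) concern the overall ground state rather than the Néel sector. The thresholds $S_0,k_0,b_0$ have not been optimized and are far beyond present devices.

## Methods

Below, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise. States are unit vectors; mixed states follow by applying the final estimates with the mean energy, since every operator inequality used is linear in the state. The first three subsections assume the bounds on $b,S,J$ in Theorem 2.

### Low-energy states are locally real

**Lemma 1.** Let $F$ be a monomial with equally many factors $u$ and $\bar u$, supported in a connected set $R$ with $|R|\le p$. Suppose the $u$'s can be paired with the $\bar u$'s so that the distances within pairs sum to at most $p$. Then, for $0<\epsilon\le1$,

$$|{\rm Im}\,\mathbb EF|\le\epsilon+(16\Gamma^3p^2/\epsilon^2)^p\,\langle K\rangle .$$

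*Proof.* Work with occupation numbers $\nu_x=S^z_x+S\in\{0,\dots,2S\}$, and put $T={\rm Op}(F)$. Let $A$ be the sum of $J_{vv'}s_v\cdot s_{v'}$ over bonds inside $R$, and let $V$ be the same sum over bonds touching $R$. Both have nonnegative entries. Every allowed hop has matrix element at least $1/(S\Gamma)\ge\Gamma^{-2}$, and $\|V\|\le4\Gamma p$. Set

$$t=\frac{\epsilon^2}{16\Gamma p},\qquad c=\Big(\frac{t}{\Gamma^2p}\Big)^p .$$

If $T(\nu',\nu)>0$, then $\nu'$ is obtained from $\nu$ by an integer flow in $R$ of total size at most $p$. This flow can be carried out by allowed hops. Indeed, a maximal directed path in it starts at a nonempty site and ends at a non-full site. Some edge of the path therefore leads from a nonempty site to a non-full one, and hopping across it reduces the flow by one unit. The power series of $e^{tA}$ now gives $e^{tA}\ge cT$ entrywise.

The operator $K_0=K+V$ commutes with $A$ and $T$. Deleting hopping terms decreases a semigroup entrywise, so

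$$e^{-tK}\ge e^{tA}e^{-tK_0}\ge c\,Te^{-tK_0},\qquad e^{-tK}\ge e^{-tK_0}\ge0\qquad\text{entrywise}. \tag{3}$$

In particular $\|e^{-tK_0}\|\le1$, so $K_0\ge0$.

For a state $\phi$, let $|\phi|$ be its entrywise modulus, and put

$$f(\nu,\nu')=|\phi_\nu\phi_{\nu'}|-{\rm Re}\,\bar\phi_\nu\phi_{\nu'}\ge0 .$$

Then

$$\sum_{\nu,\nu'} e^{-tK}(\nu,\nu')f(\nu,\nu')=(|\phi|,e^{-tK}|\phi|)-(\phi,e^{-tK}\phi)\le t\langle K\rangle .$$

Also $|{\rm Im}\,\bar\phi_\nu\phi_{\nu'}|^2\le2|\phi_\nu\phi_{\nu'}|f(\nu,\nu')$. Cauchy–Schwarz, (3) and $\|Te^{-tK_0}\|\le1$ give

$$|{\rm Im}\langle Te^{-tK_0}\rangle|\le(2t\langle K\rangle/c)^{1/2}.$$

Finally, $\|(1-e^{-tK_0})\phi\|^2\le t\langle K_0\rangle\le t\langle K\rangle+\epsilon^2/4$. Therefore

$$|{\rm Im}\langle T\rangle|\le\epsilon/2+3(t\langle K\rangle/c)^{1/2}\le\epsilon+\langle K\rangle/c.\qquad\square$$

### One change of scale

Given an order field and an integer $\ell\ge1$, define, for $v$ of height at least $d+\ell$,

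$$A_v=b^{-\ell}\sum_{y\in D_\ell(v)}n_y,\qquad n'_v=\tfrac12A_v(3-|A_v|^2). \tag{4}$$

This is an order field of depth $d+\ell$, degree $3q$ and weight $2w^3$.

**Lemma 2.** There are absolute constants $C_1,C_2\ge1$ with the following property. Suppose $n$ has quality $(\delta,\Lambda)$. Put

$$p=2q(d+1)+1,\qquad\tilde\Lambda=\max\{\Lambda,\;w^2(16\Gamma^3p^2w^4/\delta^2)^p\}.$$

If $45\ell^2\delta\le1$ and $C_1b^{d+2-\ell}\le\delta^3/\tilde\Lambda$, then $n'$ has quality $(C_2\ell^4\delta^2,\;C_2\tilde\Lambda/\delta^3)$.

*Proof.* Fix $v,v'$ at distance at most one, and put $z=A_v\bar A_{v'}$.

*Step 1: the mean of $1-z$.* Let $y,y'$ be at distance at most one. Apply Lemma 1 with $\epsilon=\delta/w^2$ to each monomial of $n_y\bar n_{y'}$, taking for $R$ the union of the paths from its sites to $y$. This gives

$$|{\rm Im}\,\mathbb E\,n_y\bar n_{y'}|\le\delta+\tilde\Lambda\langle K\rangle. \tag{5}$$

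Now join $y\in D_\ell(v)$ to $y'\in D_\ell(v')$ by $g=2\ell+1$ steps of length at most one, all at height at least $d$. Call the field values along this path $n_0,\dots,n_g$, and put $Q=\sum_i(1-{\rm Re}\,n_i\bar n_{i+1})$. By (2),

$$1-{\rm Re}\,n_0\bar n_g\le(g+2)Q .$$

For the imaginary part we have the identity

$${\rm Im}\,n_0\bar n_g=\sum_i{\rm Im}\,n_i\bar n_{i+1}+\sum_i{\rm Im}\,(n_0-n_i)(\bar n_{i+1}-\bar n_i).$$

The last sum has modulus at most $\frac12(\sum_i|n_{i+1}-n_i|)^2\le gQ$. Take expectations, use (1) and (5), and average over $y,y'$. For each of $Z_1={\rm Op}(1-{\rm Re}\,z)$ and $Z_2={\rm Op}({\rm Im}\,z)$, we obtain

$$\pm Z\le\alpha+\Lambda'K,\qquad\alpha=5g^2\delta\le1,\quad\Lambda'=5g^2\tilde\Lambda. \tag{6}$$

*Step 2: $Z$ almost commutes with $K$.* Each $Z$ commutes with $M$. It is an average over pairs $(y,y')$ of operators of norm at most $2$, each touching at most $Cb^{d+1}$ bonds.

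The supports belonging to two independently chosen pairs overlap or are adjacent only if a vertex of one pair equals or neighbors a vertex of the other. This has probability at most $Cb^{1-\ell}$. Put $\eta=\delta^3/\tilde\Lambda$. For $C_1$ large enough,

$$\|[Z,[Z,K]]\|\le Cb^{d+2-\ell}\le\eta,\qquad {\rm Op}(|1-z|^2)\le Z_1^2+Z_2^2+\delta^2. \tag{7}$$

The second bound uses multiplicativity of Op on disjoint supports.

*Step 3: from means to fluctuations.* Let $\phi$ be a unit vector in the spectral subspace $K\le\eta$. The identity

$$ZKZ=\tfrac12(Z^2K+KZ^2)-\tfrac12[Z,[Z,K]]$$

gives $(Z\phi,KZ\phi)\le5\eta$.

With $Y=\alpha+\Lambda'K$, inequality (6) implies $|(\chi,Z\phi)|^2\le(\chi,Y\chi)(\phi,Y\phi)$ for all $\chi$. Take $\chi=Z\phi$ and use $\Lambda'\eta\le\alpha^3$. Then

$$\|Z\phi\|^4\le2\alpha\,(\alpha\|Z\phi\|^2+5\alpha^3),$$

so $\|Z\phi\|^2\le5\alpha^2$. Splitting an arbitrary state at energy $\eta$ gives

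$$Z^2\le10\alpha^2+8K/\eta. \tag{8}$$

*Step 4: normalization.* Since $|A_v|,|A_{v'}|\le1$, we have $1-|A_v|\le|1-z|$. Hence

$$1-|n'_v|=\tfrac12(1-|A_v|)^2(2+|A_v|)\le\tfrac32|1-z|^2,$$

and the same holds for $v'$. Also $|1-e^{i\arg z}|\le2|1-z|$. Together these give

$$1-{\rm Re}\,n'_v\bar n'_{v'}\le5|1-z|^2 .$$

Now apply (7) and (8). $\square$

### Iteration: proof of Theorem 2

Put

$$\Omega=\lceil\lambda^2\rceil,\qquad\ell_i=\Omega^{(i+2)^2},\qquad\delta_i=\delta^{(3/2)^i}.$$

Starting from $n^{(0)}=n$, apply (4) with $\ell=\ell_i$ for as long as the new depth is at most $L-1$. Let $I$ be the last index reached. The parameters of $n^{(i)}$ obey

$$d_i\le2\Omega^{(i+1)^2},\qquad q_i\le3^i\lambda,\qquad\log(2w_i)\le3^i\lambda .$$

We claim that $n^{(i)}$ has quality $(\delta_i,\Lambda_i)$, where $\Lambda_0=\Gamma$ and $\Lambda_{i+1}=C_2\tilde\Lambda_i/\delta_i^3\le e^{\ell_i/10}$.

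The logarithm of the second entry in the definition of $\tilde\Lambda_i$ is at most

$$C\,9^i\lambda^2\Omega^{(i+1)^2}\le C\ell_i/\Omega^2 .$$

By induction, $\log\Lambda_i\le\ell_i/\Omega$. For large $\Gamma$ it follows that $\log\Lambda_{i+1}\le\ell_i/10$, and hence

$$C_1b^{d_i+2-\ell_i}\le C_12^{-\ell_i/2}\le\delta_i^3/\tilde\Lambda_i .$$

Moreover, $\log\ell_i=(i+2)^2\log\Omega$, whereas $\log(1/\delta_i)=(3/2)^i\lambda^{1/3}$. So, for large $\Gamma$ and all $i$,

$$45\ell_i^2\delta_i\le1,\qquad C_2\ell_i^4\delta_i^2\le\delta_{i+1},\qquad20\sum_{j\ge0}\ell_j\delta_j^{1/2}\le\delta^{1/4}. \tag{9}$$

Lemma 2 now proves the claim.

For $i\le I$ we have $\Lambda_i/\delta_i\le\Lambda_i^2\le\max(\Gamma^2,2^{d_i})\le\Gamma^2N$. In a state with $\langle K\rangle\le1/(\Gamma^2N)$, the expectation of (1) at level $i$ is therefore at most $2\delta_i$. By (2), neighboring values of $n^{(i)}$ differ by at most $2\delta_i^{1/2}$ in $L^2(\mathbb E)$.

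It remains to connect the levels. Given $v_i$ of height at least $d_i$, let $v_{i+1}=v_i$ if its height is at least $d_{i+1}$. Otherwise let $v_{i+1}$ be its ancestor at height $d_{i+1}$. All of $D_{\ell_i}(v_{i+1})$ lies within distance $2\ell_i$ of $v_i$, so

$$\|n^{(i)}_{v_i}-A_{v_{i+1}}\|_2\le4\ell_i\delta_i^{1/2}.$$

Since $|n'-A|\le1-|A|$ and $\|1-|n^{(i)}_{v_i}|\|_2\le(2\delta_i)^{1/2}$, we get

$$\|n^{(i)}_{v_i}-n^{(i+1)}_{v_{i+1}}\|_2\le10\,\ell_i\delta_i^{1/2}.$$

Any two sites of height at least $d_I$ are within distance $2\ell_I$. The triangle inequality and (9) give $\|n_v-n_{v'}\|_2\le\delta^{1/4}$. $\square$

### Large spin: proof of Theorem 1(a)

Constants in this subsection may depend on $b$. Since $(b+b^{-2})^2<b(b+1)$, we can fix $0<\mu_0<\sqrt b$ with

$$z_0:=\frac{\mu_0}{\sqrt{1+\mu_0^2}}>\frac{b+b^{-2}}{b+1}. \tag{10}$$

Let $|\mu|\le\mu_0$.

*A local energy inequality.* Let $R$ consist of a non-leaf and its children, and let $\partial R$ be the set of outside neighbors. Let $e(\omega)$ be the classical energy of the bonds touching $R$ and of the field terms on $R$. Let $e_*(\omega)$ be its minimum over the spins in $R$, after all azimuths on $\partial R$ have been set to zero. The gain $G=e-e_*$ is continuous. Aligning all azimuths shows that

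$$G\ge r_xr_y\big(1-\cos(\theta_x-\theta_y)\big)\qquad\text{for each bond }xy\text{ in }R. \tag{11}$$

Consider the following quantum channel.

1. Measure $R\cup\partial R$ in the coherent-state basis.
2. Prepare the measured coherent states on $\partial R$ and minimizing ones on $R$.
3. Rotate each component of the complement of $R$ about $z$, so that its unique site in $\partial R$ has azimuth zero.

The rotations preserve the energy inside each component. Measuring and re-preparing a spin multiplies its components by $S/(S+1)$ in the Heisenberg picture. So the channel lowers the energy by $\mathbb EG+O(1/S)$. The energy cannot fall below the ground energy, and therefore

$${\rm Op}(G)\le K+C/S. \tag{12}$$

*In-plane amplitudes are positive.* We claim that $G=0$ implies $r_x>0$ throughout $R$. First align all azimuths, which keeps the configuration minimizing. If $r_x=0$ for some $x\in R$ and a neighbor has $r>0$, tilting $x$ lowers the energy to first order. So one vanishing radius in $R$ forces all radii in $R\cup\partial R$ to vanish.

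The local energy is then at least $-|\mu||R|$. Start from spins parallel to the field, tilt the center by $t$, and tilt the children by $t/\sqrt b$. This gives the energy

$$-|\mu||R|+(|\mu|-\sqrt b)t^2+O(t^4),$$

which is lower for small $t$. The claim follows.

There are only finitely many local geometries. By compactness in $(\omega,\mu)$, there is $\rho>0$ such that $G\ge\rho$ whenever $\min_{x\in R}r_x\le\rho$. With (11) and (12), for every site $x$ and every bond $xy$,

$${\rm Op}(\mathbf 1_{r_x\le\rho})\le C(K+1/S),\qquad{\rm Op}(1-{\rm Re}\,u_x\bar u_y)\le C(K+1/S).$$

For large $S$, Theorem 2 applies to $n_v=u_v$ with $\Gamma=bS$. If $\langle K\rangle\le1/(\Gamma^2N)$, then for all $x\ne y$ and large $S$,

$$\langle s_x\cdot s_y\rangle=(1+1/S)^2\,\mathbb E\,r_xr_y\cos(\theta_x-\theta_y)\ge\rho^2(1-C/S)-\delta^{1/2}\ge\rho^2/2 .$$

*The sectors covered.* Take $\mu=\mu_0$. When $G=0$, each spin of $R$ points along its local field. Thus $\omega^z_x\ge z_0$ at a leaf and $\omega^z_x\ge0$ elsewhere. By compactness, for each $\epsilon>0$ these bounds hold for all $\omega$ with error at most $\epsilon+C_\epsilon G$.

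Use (12) and $N\le2b^{L-1}$. Every ground state at $\mu_0$ has

$$\langle M\rangle/S\ge b^{L-1}(z_0-2\epsilon-C_\epsilon/S).$$

On the other hand, $m_{\rm N}/S\le b^{L-1}(b+b^{-2})/(b+1)$ for all $L\ge2$. By (10), for small $\epsilon$ and large $S$, every ground sector at $\mu_0$ has $M\ge m_{\rm N}$. Flipping the spins gives the corresponding statement at $-\mu_0$.

Wei and Jiang proved that the largest adjacency eigenvalue of the $j$-token graph of any nonnegatively weighted graph is concave in $j$ [17]. Equivalently, the sector ground energy of a spin-1/2 XY ferromagnet is convex in $M$. This extends to spin $S$ by replacing each site with $2S$ qubits. The Perron–Frobenius vector of each sector is symmetric in those qubits, so it is a spin-$S$ state.

By convexity, every sector with $|m|\le m_{\rm N}$ is a ground sector for some $|\mu|\le\mu_0$. On that sector, $K$ equals $H$ minus the sector minimum. $\square$

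### Polarizing a qubit with many neighbors

Consider a finite system with Hamiltonian $H$ invariant under rotations about $z$. Let $\tau=(\tau^x,\tau^y)$ be Hermitian operators of norm at most one that rotate as a vector. Write $E$ for the ground energy and $K=H-E$. Define the cost of polarizing $\tau$ by

$$\Delta(H,\tau)=\min_\phi\langle K+1-\tau^x\rangle_\phi\in[0,1].$$

**Lemma 3.** Couple a qubit $\tau_0$ to $m$ such systems by

$$H=\sum_cH_c-\tau_0\cdot\sum_c\tau_c .$$

If $\Delta(H_c,\tau_c)\le1/4$ for all but at most one $c$, then $\Delta(H,\tau_0)\le Cm^{-1/8}$.

*Proof.* We may assume that $m$ is large. A product trial state gives

$$E\le\sum_cE_c-3m/4+1. \tag{13}$$

In particular $\sum_cK_c\le K+2m$. Let $\Pi_c$ project onto $K_c\le\sqrt m$, and define

$$a=\frac1m\sum_c\tau_c,\qquad\tilde a=\frac1m\sum_c\Pi_c\tau_c\Pi_c .$$

Different summands act on different systems, so

$$\|[\tilde a^\alpha,[\tilde a^\alpha,H]]\|\le Cm^{-1/2},\qquad\|[\tilde a^x,\tilde a^y]\|\le2/m. \tag{14}$$

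Write $a^\alpha-\tilde a^\alpha=Y_1+Y_2$, where $Y_1$ is the average of $\tau_c^\alpha\Pi_c^\perp$ and $Y_2$ is the average of $\Pi_c^\perp\tau_c^\alpha\Pi_c$. Both $\|Y_1\phi\|^2$ and $\|Y_2^\dagger\phi\|^2$ are at most $m^{-1}\sum_c\langle\Pi_c^\perp\rangle$. Also $\|[Y_2^\dagger,Y_2]\|\le2/m$. Since $\Pi_c^\perp\le K_c/\sqrt m$,

$$\|(a^\alpha-\tilde a^\alpha)\phi\|^2\le Cm^{-1/2}(1+\langle K\rangle). \tag{15}$$

In a ground state, measure $\tilde a^x$ and then $\tilde a^y$, using the Kraus operators

$$(2\pi\eta^2)^{-1/4}\exp\!\big[-(\xi_\alpha-\tilde a^\alpha)^2/4\eta^2\big],\qquad\eta=m^{-1/8}.$$

Averaged over its outcome, each measurement is conjugation by $e^{it\tilde a^\alpha}$, with $t$ a centered Gaussian of variance $1/(4\eta^2)$. It therefore changes an observable $O$ by at most $\|[\tilde a^\alpha,[\tilde a^\alpha,O]]\|/(8\eta^2)$.

By (14), the mean energy cost is at most $Cm^{-1/4}$. Immediately after each measurement, $(\tilde a^\alpha-\xi_\alpha)^2$ has mean $\eta^2$. The second measurement increases the first of these means by at most $C/(m\eta^2)$. Together with (15), this shows that some outcome $\xi$ leaves a state $\phi$ with

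$$\langle K\rangle+\sum_\alpha\|(a^\alpha-\xi_\alpha)\phi\|^2\le Cm^{-1/4}. \tag{16}$$

Rotate so that $\xi=(|\xi|,0)$. By (16),

$$\langle\tau_0\cdot a\rangle=|\xi|\langle\tau_0^x\rangle+O(m^{-1/8}).$$

By (13) and $K_c\ge0$, the left side is at least $3/4-O(1/m)$. Hence $|\xi|\ge1/2$.

Resetting the central qubit to $\tau_0^x=1$ cannot bring the energy below $E$. This gives

$$\langle\tau_0\cdot a\rangle\ge\langle a^x\rangle-\langle K\rangle/m\ge|\xi|-Cm^{-1/8}.$$

So $\langle\tau_0^x\rangle\ge1-Cm^{-1/8}$, and (16) completes the proof. $\square$

### Qubit trees: proof of Theorem 1(b) and (c)

Here $\mu=0$ and $s=\sigma$. We group the sites into *cells*, which form a tree with large branching number $B$. In case (c), each cell is one site and $B=b$. In case (b), the cells are the components left after removing the bonds of strength $\gamma^{k-1}$, and $B=2^k$.

*Each cell is an effective qubit.* In case (b), a cell has two ground states, with $M=\pm1/2$, and a gap of at least $\gamma^{k-2}$. If $P$ is its ground projection, then $P\sigma_xP=\alpha_x\tau$. Here $\tau$ denotes the in-plane Pauli operators of the doublet, extended by zero, and

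$$\alpha_{\rm top}=\tfrac12+O(\gamma),\qquad\tfrac12B^{-1/2}\le\alpha_x\le1. \tag{17}$$

To see this, start from the three-spin Hamiltonian $-\sigma_0\cdot(\sigma_l+\sigma_r)$. Its eigenvalues are $0$ and $\pm2\sqrt2$. Its ground doublet consists of

$$\tfrac1{\sqrt2}|{\uparrow\downarrow\downarrow}\rangle+\tfrac12\big(|{\downarrow\uparrow\downarrow}\rangle+|{\downarrow\downarrow\uparrow}\rangle\big)$$

and its spin flip. Thus $\alpha=1/2$ at the center and $\alpha=1/\sqrt2$ at the ends.

Next, join two trees of $j\ge2$ generations, each with gap at least $\gamma^{j-2}$, through a new top site with coupling $\gamma^{j-1}$. First-order degenerate perturbation theory gives the same three-spin Hamiltonian, multiplied by $\alpha_{\rm top}\gamma^{j-1}$. The corrections are $O(\gamma^j)$ to the eigenvalues and $O(\gamma)$ to the ground projection, and spin-flip symmetry keeps the doublet degenerate.

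The new gap is therefore at least $\gamma^{j-1}$. The new top amplitude is $1/2+O(\gamma)$, and each old amplitude becomes $\alpha_x/\sqrt2+O(\gamma)$. Induction proves (17). By symmetry, all bottom sites share one value $\alpha_{\rm bot}$.

Divide $H$ by $\gamma^{k-1}\alpha_{\rm top}\alpha_{\rm bot}$, and write $\hat K$ for the rescaled $K$. Then $\hat K\le CB^{-9}\Gamma K$, and the cell gaps are at least $B^{10}$. Each bond between cells has norm at most $C\sqrt B$ and compresses to $-\tau_v\cdot\tau_{v'}$.

Let $U$ be a connected union of cells, with its own excitation energy $K_U$. Cutting the at most $B+1$ bonds at a cell $v$ gives

$$P_v^\perp\le B^{-10}(K_U+CB^{3/2})\le B^{-8}(1+K_U). \tag{18}$$

For any operator $O$ and projection $\Pi$, we have $|\langle O-\Pi O\Pi\rangle|\le2\|O\|\,\|\Pi^\perp\phi\|$. So replacing some or all bonds at one cell by their compressions changes the Hamiltonian by an operator between $\pm B^{-2}(1+K_U)$. The excitation energies before and after the replacement satisfy

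$$K_U\le2\tilde K_U+4B^{-2},\qquad\tilde K_U\le2K_U+2B^{-2}. \tag{19}$$

In case (c), these statements hold trivially with $P=1$, $\alpha=1$ and $\hat K=K$. From now on the two cases are treated together.

*Neighboring cells align.* A single cell has $\Delta=0$. Proceed upward from the leaf cells. At each new top cell $v$, compress its bonds, restrict to the range of $P_v$, and apply Lemma 3 and (19). For large $B$, every descendant subtree has $\Delta\le CB^{-1/8}\le1/4$ at its top cell.

Cut the bond between a cell $v$ and its child $c$. The same bound holds at $v$ for the part containing $v$, because $v$ has $B-1$ such subtrees and at most one other branch.

Choose real minimizers on the two sides, so that $\langle\tau^y\rangle=0$. For the Hamiltonian with this one bond compressed, their product has energy at most $E_1+E_2-1+CB^{-1/8}$. That Hamiltonian is also at least $E_1+E_2-\tau_v\cdot\tau_c$. With (19),

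$$1-\tau_v\cdot\tau_c\le2\hat K+CB^{-1/8}. \tag{20}$$

*Replacing spins by averages.* Fix a state $\phi$ and put $\kappa=\langle\hat K\rangle+B^{-1/8}$. Assume for now that $\kappa\le1$. By (18), $\|P_v^\perp\phi\|\le CB^{-4}$.

For a cell $v$ with children, let $a_v$ be the average of their $\tau$'s. Let $v^*=v$ for such a cell, and let $v^*$ be the parent when $v$ is a leaf cell. Put $X_v=\tau_v\cdot a_{v^*}$, omitting the term $\tau_v\cdot\tau_v$ in the leaf case. Addition of angular momenta gives

$$\|X_v\|\le1+1/B,\qquad\|a^x_v+ia_v^y\|\le1+1/B .$$

Suppose $\langle X_v\rangle\ge1-\vartheta$ with $\vartheta\ge1/B$. Then $\|(1-X_v)\phi\|\le C\vartheta^{1/2}$. Moreover, $\{X_v,\tau_v^\alpha\}=2P_va^\alpha_{v^*}+O(1/B)$. Inserting $X_v$ on either side of the expectation gives

$$\langle\tau_v^\alpha O\rangle=\langle a^\alpha_{v^*}O\rangle+O(\vartheta^{1/2})\qquad\text{if }\|O\|\le1,\ \|[O,X_v]\|\le C/B. \tag{21}$$

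For cells with children, (20) allows $\vartheta=C\kappa$. For a leaf cell, (20) and (21) applied at its parent allow $\vartheta=C\kappa^{1/2}$. Applying (21) twice yields

$$\langle\tau_v\cdot\tau_{v'}\rangle=\langle a_{v^*}\cdot a_{v'^*}\rangle+O(\kappa^{1/4})\qquad(v\ne v'). \tag{22}$$

For a cell with children, $X_v^2=P_v\,a_v\cdot a_v+O(1/B)$. Hence $\langle a_v\cdot a_v\rangle=1+O(\kappa^{1/2})$.

*The order field.* For spin 1/2, ${\rm Op}(u)=\frac\pi8(\sigma^x+i\sigma^y)$. For a cell $v$ with children, define

$$\zeta_v=\frac8{\pi\alpha_{\rm top}B}\sum_{c\text{ child of }v}u_{{\rm top}(c)},\qquad f(\zeta)=\zeta\Big(\frac{29-|\zeta|^2}{28}\Big)^{14}.$$

We have $|\zeta_v|^2\le29$. On that disc, $|f|\le1$ and $|f(\zeta)-\zeta|\le C\big||\zeta|^2-1\big|$.

Expand the moments of $\zeta$ up to order four as averages over tuples of children. Tuples with a repeated child contribute $O(1/B)$. In the other tuples, (18) lets us replace $\sigma/\alpha_{\rm top}$ by $\tau$. This gives

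$$\mathbb E\,{\rm Re}\,\zeta_v\bar\zeta_{v'}=\langle a_v\cdot a_{v'}\rangle+O(1/B),\qquad\mathbb E|\zeta_v|^4\le1+C/B .$$

It follows that $\mathbb E(|\zeta_v|^2-1)^2\le C\kappa^{1/2}$, and so

$$\mathbb E\,{\rm Re}\,f(\zeta_v)\overline{f(\zeta_{v'})}=\langle a_v\cdot a_{v'}\rangle+O(\kappa^{1/4}). \tag{23}$$

For equal or adjacent cells with children, (20), (22) and (23) give

$$\mathbb E\big(1-{\rm Re}\,f(\zeta_v)\overline{f(\zeta_{v'})}\big)\le C\kappa^{1/4}\le CB^{-1/32}+CB^{3/32}\langle\hat K\rangle. \tag{24}$$

This also holds trivially when $\kappa>1$.

In case (c), $n_v=f(\zeta_v)$ is an order field of depth $1$.

In case (b), we may assume $L\ge2k$, since otherwise the claim is vacuous. For each site of height at least $2k-1$, choose a nearest descendant, possibly the site itself, that is the top of a cell. Assign to the site the value $f(\zeta)$ of that cell. This is an order field of depth $2k-1$. Adjacent sites are assigned equal, adjacent or sibling cells, so by (2) the bound (24) persists with a larger constant.

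In both cases the degree is $29$ and the weight is bounded by an absolute constant. For large $B$, the depth is at most $\log\Gamma$, and (24) gives quality $(\delta,\Gamma)$. Here we use that $\log B$ is at least a constant multiple of $(\log\Gamma)^{1/2}$.

Theorem 2, together with (2) and (22)–(24), now shows that every low-lying state satisfies

$$\langle\tau_v\cdot\tau_{v'}\rangle\ge1-CB^{-1/32}-\delta^{1/2}$$

for all distinct cells. This proves (c).

In case (b), sites $x,y$ at distance at least $2k$ lie in distinct cells $v,v'$. By (17) and (18), for large $k$,

$$\langle\sigma_x\cdot\sigma_y\rangle=\alpha_x\alpha_y\langle\tau_v\cdot\tau_{v'}\rangle+O(B^{-4})\ge\frac1{5B}.\qquad\square$$
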